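\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\reg}{\operatorname{reg}}

\title[Regularity of polynomial functors]{Regularity of polynomial functors of vector bundles in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
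\sloppy

\begin{abstract}
For every strict polynomial functor $F$ of degree $d$ in positive characteristic, we determine the largest value of $\reg F(E)-d\reg E$ for a vector bundle $E$ on $\PP^n$. We obtain closed formulas for symmetric, exterior and divided powers, the uniform bound $(n-2)^2/4$ for Schur functors, and analogous results for graded modules.
\end{abstract}

\maketitle

\section{Introduction}

This article deals with the following problem. Let $E$ be a vector bundle on $\PP^n$ and let $F$ be a polynomial functor of degree $d$, such as the symmetric power $S^d$ or the exterior power $\Lambda^d$. How large can the Castelnuovo--Mumford regularity of $F(E)$ be, in terms of that of $E$?

Recall from \cite{Mum} that $E$ is $m$-regular if $H^i(E(m-i))=0$ for all $i>0$, and that $\reg E$ is the least such $m$. Over any field, regularity is subadditive on tensor products of vector bundles \cite[Prop.~1.8.9]{Laz}, and there is a similar result for graded modules \cite[Cor.~3.1]{EHU}. In characteristic zero, $F$ is a direct summand of a sum of tensor powers, so that
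$$\reg F(E)\le d\,\reg E\;.\eqno{(*)}$$
This inequality is a basic tool for bounding the cohomology of the terms of Koszul and Eagon--Northcott complexes.

In characteristic $p$ the argument breaks down as soon as $d\ge p$. The inequality $(*)$ is known to fail for Frobenius pullbacks, whose regularity was estimated by Arapura \cite{Ara} and Chardin \cite{Chardin}. It also fails for divided powers: Gao and Raicu \cite{GR} computed the regularity of the divided powers of the cotangent bundle $\Omega$. Raicu and VandeBogert \cite{RV} studied the cohomology of $F(\Omega)$ for more general $F$, and Chardin, Fall and Nagel \cite{CFN} bounded the regularity of the symmetric powers of a module in terms of a presentation. As far as we know, the optimal bound for an arbitrary bundle has not been determined, even for $S^d$ and $\Lambda^d$, nor has the set of pairs $(n,p)$ for which these two functors satisfy $(*)$.

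\subsection*{Main result.}
We solve the problem for all the strict polynomial functors of Friedlander and Suslin \cite{FS}. The simple functors $L=L(\lambda)$ are indexed by partitions. We write $q(L)$ for the largest power of $p$ which does not exceed $\max_i(\lambda_i-\lambda_{i+1})$. Theorem \ref{thm-main} states that
$$\max_E\,\big(\reg F(E)-d\reg E\big)=\max\big\{(q(L)-1)(n-1)-q(L)\,c\big\}\;,$$
where $E$ runs over the nonzero vector bundles on $\PP^n$, and $(L,c)$ runs over the pairs with $L$ simple and $\Ext^c(F,L)\ne0$. It also exhibits extremal bundles, and it gives the corresponding optimal bound for graded modules.

We compute the right hand side for the classical functors. It is the maximum of the following expressions over the powers $q=1,p,p^2,\dots$ which do not exceed $d$.

\medskip
\begin{center}
\begin{tabular}{c|c|c}
$F$ & expression & for $d\ge p$, $(*)$ holds for all $E$ iff\\
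\hline
$\Gamma^d$ & $(q-1)(n-1)$ & $n=1$\\
$\Lambda^d$ & $(q-1)(n-1-q)$ & $n\le p+1$\\
$S^d$ & $(q-1)(n-1-2q)$ & $n\le 2p+1$
\end{tabular}
\end{center}
\medskip

For instance, the bundle $\Omega^{2p-1}(2p)$ on $\PP^{2p+2}$ is $0$-regular, while its $p$-th symmetric power has regularity $p-1$.

\subsection*{Organization of the paper.}
Sections \ref{sec-functors} and \ref{sec-derived} contain the preliminaries, on simple functors and on the derived functors of Dold and Puppe respectively. The main theorem is proved in section \ref{sec-main}. Section \ref{sec-ringel} explains how to evaluate our formula by means of Ringel duality. Besides the table above, we obtain the following results in sections \ref{sec-applic} and \ref{sec-schemes}.
\begin{enumerate}
\item For a Schur functor $S_\lambda$, or a tensor product of Schur functors, $(*)$ holds up to an error of at most $(n-2)^2/4$, whatever the degree and the characteristic. This error occurs when $n/2$ is a power of $p$.
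\item All Schur functors satisfy $(*)$ if $n\le p+1$. If $n\ge 2p+2$, then $S_\lambda$ satisfies $(*)$ if and only if $\lambda$ is a $p$-core.
\item A functor satisfies $(*)$ in all dimensions if and only if it is a direct summand of a sum of tensor powers.
\item On any polarized projective scheme, Schur functors satisfy $(*)$ up to an explicit constant, which depends only on the dimension and on the regularity of the structure sheaf.
\end{enumerate}
For an individual Schur functor our formula still involves extension groups. We bound it from both sides, but we do not give a combinatorial expression for it.

\section{Strict polynomial functors and their defects}\label{sec-functors}

Throughout the article, $\kk$ is a field of characteristic $p>0$. Powers of $p$ include $p^0=1$. In this section we define the integer which appears in the main theorem.

\subsection{Recollections of strict polynomial functors}\label{subsec-recall}
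Let $\Pol_d$ be the abelian category of homogeneous strict polynomial functors of degree $d$, with finite dimensional values \cite{FS}. For $m\ge d$ it is equivalent to the category of finite dimensional polynomial representations of $GL_m$ of degree $d$. We use the following facts.

\begin{description}
\item[Evaluation] A functor $F\in\Pol_d$ can be applied to finitely generated projective modules over a commutative $\kk$-algebra, hence to vector bundles. This is exact in $F$ and commutes with base change. If $C$ is a graded free module generated in degrees $\le a$, then $F(C)$ is a graded free module generated in degrees $\le da$.

\item[Projectives] Tensor products of divided powers $\Gamma^e$ are projective, and $\Hom(\Gamma^d,F)\simeq F(\kk)$. Tensor products of injectives are injective. The tensor power $\otimes^d$ is projective and injective, and $\Hom(\otimes^d,F)$ is the weight space of $F(\kk^d)$ of weight $(1,\dots,1)$.

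\item[Homological dimension] For $d\ge1$, the global dimension of $\Pol_d$ is at most $2d-2$ \cite[Thm~2]{Tot}.

\item[Frobenius twists] Let $I=I^{(0)}$ be the identity functor. The Frobenius twist $I^{(s)}$ is an additive functor of degree $q=p^s$, and it is a quotient of $\Gamma^q$. It raises the entries of a matrix to the $q$-th power. We write $F^{(s)}=F\circ I^{(s)}$.

\item[Simple functors] The simple objects $L(\lambda)$ of $\Pol_d$ are indexed by the partitions of $d$. A partition is \emph{$q$-restricted} if $\lambda_i-\lambda_{i+1}<q$ for all $i$. If $\lambda$ is $p$-restricted, then $L(\lambda)$ is both a quotient and a subfunctor of $\otimes^d$ \cite[6.4]{Gre}. If $q=p^s$ and $\alpha$ is $q$-restricted, Steinberg's theorem \cite[II.3.17]{Jan} gives, for all partitions $\beta$,
$$L(\alpha+q\beta)\simeq L(\alpha)\otimes L(\beta)^{(s)}\;.$$

\item[Schur functors] We denote by $S_\lambda$ the Schur functor with socle $L(\lambda)$, and by $W_\lambda$ its dual, the Weyl functor. Thus $S_{(d)}=S^d$, $W_{(d)}=\Gamma^d$ and $S_{(1^d)}=W_{(1^d)}=\Lambda^d$.
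\end{description}

\subsection{The level of a simple functor}

\begin{definition}
Let $L=L(\lambda)$ be a simple functor of positive degree. Its \emph{level} $q(L)$ is the largest power $q$ of $p$ such that $\lambda$ is not $q$-restricted.
\end{definition}

The next lemma collects some consequences of Steinberg's theorem. Closely related statements are used in \cite{To2}.

\begin{lemma}\label{lm-level}
Let $L\in\Pol_d$ be simple of level $q=p^s$.
\begin{enumerate}
\item[(i)] The projective cover of $L$ is a direct summand of a tensor product of functors of degrees at most $q$.
\item[(ii)] The functor $V\mapsto L(V\oplus\kk^{d-q})$ has $I^{(s)}$ as a direct summand.
\item[(iii)] $L$ embeds into $I^{(s)}\otimes T$ for some $T\in\Pol_{d-q}$.
\end{enumerate}
Moreover, for all $s\ge0$ and all $T$, the composition factors of $I^{(s)}\otimes T$ have level at least $p^s$.
\end{lemma}

\begin{proof}
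We have $L\simeq\bigotimes_{t=0}^sL(\lambda^t)^{(t)}$ for some $p$-restricted partitions $\lambda^t$. The $t$-th factor is a quotient of a tensor power of $I^{(t)}$, hence of a tensor power of $\Gamma^{p^t}$. So $L$ is a quotient of a tensor product of divided powers of degrees at most $q$. This proves (i).

Now write $L\simeq L(\alpha)\otimes L(\beta)^{(s)}$, where $\beta=\lambda^s$ is $p$-restricted of weight $e\ge1$. Since $L(\beta)$ embeds into $\otimes^e$, we get (iii). Put $b=d-q$. From $d=|\alpha|+qe$ we deduce $b\ge|\alpha|$ and $b\ge e-1$. By the first inequality, the constant summand $L(\alpha)(\kk^b)$ of $V\mapsto L(\alpha)(V\oplus\kk^b)$ is nonzero. The weight $(1,\dots,1)$ occurs in $L(\beta)(\kk^e)$, so by the second inequality the degree one summand of $V\mapsto L(\beta)(V\oplus\kk^b)$ is nonzero. Like any functor of degree one, it is a sum of copies of $I$. Precomposing it with $I^{(s)}$ and tensoring with $L(\alpha)(\kk^b)$, we obtain (ii).

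For the last assertion, let $q=p^s$. We may assume that $T=L(\alpha+q\beta)$ with $\alpha$ $q$-restricted. Then $I^{(s)}\otimes T\simeq L(\alpha)\otimes(I\otimes L(\beta))^{(s)}$. Its composition factors have the form $L(\alpha+q\nu)$ with $|\nu|=|\beta|+1$, and $\alpha+q\nu$ is not $q$-restricted.
\end{proof}

\subsection{The defect}

\begin{definition}\label{def-defect}
Let $F\in\Pol_d$ be nonzero, with $d\ge1$, and let $h\ge0$. The $h$-th \emph{defect} of $F$ is the integer $\delta_h(F)$ defined by
$$h+\delta_h(F)=\max\big\{\,q(L)(h-c)\;:\;L\text{ simple},\ \Ext^c_{\Pol_d}(F,L)\ne0\,\big\}\;.$$
A pair $(L,c)$ which realizes the maximum is called \emph{$h$-extremal}.
\end{definition}

Since $F$ has a simple quotient, we have $\delta_h(F)\ge0$. In particular an $h$-extremal pair satisfies $c\le h$. As $\delta_h(F)$ is the maximum of the numbers $(q(L)-1)h-q(L)c$, it is a nondecreasing function of $h$.

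\begin{remark}
For $r\ge1$, let $\mathrm{p}(F,r)$ be the least $c$ such that $\Ext^c(F,L)\ne0$ for some simple functor $L$ of level at least $p^r$. These numbers were introduced by Touz\'e \cite{To2} to measure the connectedness of cup products. In this notation, $\delta_h(F)$ is the maximum of $0$ and of the numbers $(p^r-1)h-p^r\,\mathrm{p}(F,r)$.
\end{remark}

\section{Derived functors of graded modules}\label{sec-derived}

In this section $R=\kk[x_1,\dots,x_N]$ is a standard graded polynomial ring, with $N\ge1$ and irrelevant ideal $\m$. The letter $M$ denotes a finitely generated graded $R$-module.

\subsection{Regularity and local duality}
Our reference for this paragraph is \cite{Eis}. By local duality, $H^{N-h}_\m(M)_{w-N}$ is dual to $\Ext^h_R(M,R)_{-w}$. Hence
\begin{equation}\label{eq-regM}
\reg M=\max\{\,w-h\;:\;0\le h\le N,\ \Ext^h_R(M,R)_{-w}\ne0\,\}\;.
\end{equation}
We have $\reg M\le0$ if and only if, for all $j$, the $j$-th term of the minimal free resolution of $M$ is generated in degrees $\le j$.

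Assume that $N=n+1\ge 2$, and let $\widetilde M$ be the sheaf on $\PP^n$ associated to $M$. For $h\le n-1$, the space $H^{n-h}(\widetilde M(w-n-1))$ is dual to $\Ext^h_R(M,R)_{-w}$. Hence
\begin{equation}\label{eq-regE}
\reg\widetilde M=\max\{\,w-h\;:\;0\le h\le n-1,\ \Ext^h_R(M,R)_{-w}\ne0\,\}\;.
\end{equation}
If $E$ is a $0$-regular sheaf, the module $M=\bigoplus_{t\ge0}H^0(E(t))$ satisfies $\widetilde M=E$ and $\reg M\le0$.

\subsection{The Dold--Puppe construction}
Let $C$ be the minimal free resolution of $M$. The Dold--Kan correspondence turns it into a simplicial graded module $\K C$, whose $h$-th term is a finite direct sum of copies of $C_0,\dots,C_h$. Following Dold and Puppe \cite{DP}, we let $\LL F(M)$ be the chain complex of the simplicial module $F(\K C)$, and we put
$$F(M)=H_0(\LL F(M))\;,\qquad X^h(F,M)=H^h\big(\Hom_R(\LL F(M),R)\big)\;.$$
For $F=S^d$ or $\Lambda^d$, the module $F(M)$ is the usual symmetric or exterior power of $M$. We refer to Tchernev and Weyman \cite{TW} for the use of these complexes as free resolutions. We need the following properties.

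\begin{description}
\item[Exactness] The modules $X^h(F,M)$ vanish for $h<0$. A short exact sequence $0\to F'\to F\to F''\to0$ yields a short exact sequence of complexes of free modules, hence a long exact sequence
$$\cdots\to X^{h-1}(F',M)\to X^h(F'',M)\to X^h(F,M)\to X^h(F',M)\to\cdots$$
\item[Tensor products] By the Eilenberg--Zilber theorem, $\LL(F\otimes G)(M)$ and $\LL F(M)\otimes_R\LL G(M)$ are homotopy equivalent as complexes of graded modules.
\item[Localization] The construction preserves homotopy equivalences \cite{DP}. So if $M$ is free at a prime $\mathfrak p$, then $\LL F(M)_{\mathfrak p}$ is a resolution of $F(M_{\mathfrak p})$. In particular, if $\widetilde M$ is a vector bundle, the sheaf associated to $F(M)$ is $F(\widetilde M)$.
\end{description}

\begin{lemma}\label{lm-compare}
Let $Y\subset\operatorname{Spec}R$ be the non-free locus of $M$. If $\dim Y\le1$, the canonical map $\Ext^h_R(F(M),R)\to X^h(F,M)$ is injective for $h\le N$. If $Y\subset\{\m\}$, it is bijective for $h\le N$.
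\end{lemma}

\begin{proof}
This map is the edge map of the spectral sequence
$$E_2^{a,b}=\Ext^a_R\big(H_b(\LL F(M)),R\big)\Longrightarrow X^{a+b}(F,M)\;.$$
For $b>0$ the module $H_b(\LL F(M))$ is supported on $Y$. If $\dim Y\le1$, it follows that $E_2^{a,b}=0$ for $b>0$ and $a\le N-2$, so no nonzero differential reaches the position $(h,0)$. If $Y\subset\{\m\}$, the same vanishing holds for $a\le N-1$, so $E_2^{h,0}$ is the only term of total degree $h$.
\end{proof}

\subsection{Vanishing and non-vanishing}

\begin{lemma}\label{lm-vanish}
Assume that $\reg M\le0$. Let $G$ be a direct summand of a sum of tensor products of homogeneous functors of degrees at most $q$. Then $X^h(G,M)_{-w}=0$ for $w>qh$.
\end{lemma}

\begin{proof}
We may assume that $G=G_1\otimes\dots\otimes G_k$ with $\deg G_i\le q$. For all $u$, the module $(\K C)_u$ is generated in degrees $\le u$, so the $u$-th term of $\LL G_i(M)$ is generated in degrees $\le qu$. The tensor product of these complexes has the same property, and it is homotopy equivalent to $\LL G(M)$. The dual of its $h$-th term vanishes in degrees less than $-qh$.
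\end{proof}

\begin{lemma}\label{lm-nonvanish}
Assume that $\reg M\le0$ and that $\Ext^j_R(M,R)_{-j}\ne0$. Let $q=p^s$, and let $G\in\Pol_q$ have $I^{(s)}$ as a quotient. Then $X^j(G,M)_{-qj}\ne0$.
\end{lemma}

\begin{proof}
Let $\varphi:R\to R$ be the $q$-th power map. It is faithfully flat, and base change along $\varphi$ multiplies the degrees of generators by $q$. We have $I^{(s)}(\K C)=\K(\varphi^*C)$, whence
$$X^j(I^{(s)},M)\simeq\varphi^*\Ext^j_R(M,R)\;.$$
If $\xi$ is a nonzero element of degree $-j$ of $\Ext^j_R(M,R)$, then $1\otimes\xi$ is a nonzero element of degree $-qj$ of the right hand side. Let $G'$ be the kernel of $G\to I^{(s)}$. It has degree $q$, so $X^{j-1}(G',M)_{-qj}=0$ by lemma \ref{lm-vanish}. Therefore $X^j(I^{(s)},M)_{-qj}$ injects into $X^j(G,M)_{-qj}$.
\end{proof}

\section{Main theorem}\label{sec-main}

\subsection{Statement and an example}

\begin{theorem}\label{thm-main}
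Let $F\in\Pol_d$ be nonzero, with $d\ge1$.
\begin{enumerate}
\item[(1)] Let $n\ge1$. Every nonzero vector bundle $E$ on $\PP^n$ satisfies
$$\reg F(E)\le d\reg E+\delta_{n-1}(F)\;.$$
\item[(2)] This bound is attained. More precisely, let $(L,c)$ be an $(n-1)$-extremal pair, and let $E_0$ be any $0$-regular bundle with $H^{c+1}(E_0(-c-2))\ne0$, for example $E_0=\Omega^{c+1}(c+2)$. Then equality holds for $E=E_0\oplus\OO^{\,d-q(L)}$.
\item[(3)] Let $M$ be a nonzero finitely generated graded module over $\kk[x_1,\dots,x_N]$, whose non-free locus has Krull dimension at most one. Then
$$\reg F(M)\le d\reg M+\delta_N(F)\;.$$
This bound is attained by a module which has a linear resolution and is locally free on the punctured spectrum.
\end{enumerate}
\end{theorem}

The hypothesis on $E_0$ only says that its regularity is zero and is detected by $H^{c+1}$. So equality is not peculiar to homogeneous bundles. Before giving the proof, we check the first failure of $(*)$ for an exterior power by hand.

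\begin{example}
Let $p=2$ and let $E=\Omega^2(3)$ on $\PP^4$. There are exact sequences
$$0\to\Gamma^2\to\otimes^2\to\Lambda^2\to0\;,\qquad0\to\Lambda^2\to\Gamma^2\to I^{(1)}\to0\;.$$
The bundle $E\otimes E$ is $0$-regular and $\Gamma^2E$ is globally generated. By the first sequence, $H^3((\Lambda^2E)(-1))=0$ and $H^1((\Lambda^2E)(-1))\simeq H^2((\Gamma^2E)(-1))$. By the second one, the latter space surjects onto $H^2((I^{(1)}E)(-1))$. Now $\bigoplus_tH^2(E(t))$ is $\kk$ placed in degree $-3$. Its Frobenius pullback is $R/(x_1^2,\dots,x_5^2)$, placed in degrees $-6,\dots,-1$. Hence $H^1((\Lambda^2E)(-1))\ne0$, and $\Lambda^2E$ is not $0$-regular.
\end{example}

\subsection{Proof of theorem \ref{thm-main}}
All three assertions will follow from the next proposition, in which the non-free locus plays no role.

\begin{proposition}\label{prop-main}
Assume that $\reg M\le0$. Let $h\ge0$ and put $D=h+\delta_h(F)$.
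\begin{enumerate}
\item[(i)] We have $X^h(F,M)_{-w}=0$ for all $w>D$.
\item[(ii)] Let $(L,c)$ be an $h$-extremal pair, and put $q=q(L)$ and $j=h-c$. If $\Ext^j_R(M,R)_{-j}\ne0$, then $X^h(F,M\oplus R^{\,d-q})_{-D}\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Split the minimal projective resolution of $F=F_0$ into short exact sequences $0\to F_{t+1}\to P_t\to F_t\to0$. By minimality, we have
$$\Ext^t(F,L')\simeq\Hom(P_t,L')\simeq\Hom(F_t,L')$$
for every simple functor $L'$. If $P_t\ne0$, let $q_t$ be the largest level of a simple quotient of $P_t$. By definition of the defect,
\begin{equation}\label{eq-qt}
q_t(h-t)\le D\;.
\end{equation}
Let $M'$ be any module with $\reg M'\le0$. Lemmas \ref{lm-level}(i) and \ref{lm-vanish}, together with \eqref{eq-qt}, show that for all $t$:
\begin{align}
X^{h-t}(P_t,M')_{-w}&=0\quad\text{if }w>D\;,\label{eq-v1}\\
X^{h-t-1}(P_t,M')_{-w}&=0\quad\text{if }w\ge D\;.\label{eq-v2}
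\end{align}
These modules are the outer terms of the exact sequence
$$X^{h-t-1}(P_t,M')\to X^{h-t-1}(F_{t+1},M')\xrightarrow{\partial_t}X^{h-t}(F_t,M')\to X^{h-t}(P_t,M')\;.$$

{\bf Step 1. Proof of (i).} Take $M'=M$ and $w>D$. By \eqref{eq-v1}, all the maps $\partial_t$ are surjective in degree $-w$. So $X^h(F,M)_{-w}$ is a quotient of $X^{-1}(F_{h+1},M)_{-w}=0$.

{\bf Step 2. Reduction of (ii) to the functor $F_c$.} Take $M'=M\oplus R^{\,d-q}$. By \eqref{eq-v2}, all the maps $\partial_t$ are injective in degree $-D$. So $X^j(F_c,M')_{-D}$ injects into $X^h(F,M')_{-D}$. Since $D=qj$, it suffices to prove that $X^j(F_c,M')_{-qj}\ne0$.

{\bf Step 3. Reduction to a functor of degree $q$.} Let $G\in\Pol_q$ be the homogeneous summand of degree $q$ of the functor $V\mapsto F_c(V\oplus\kk^{d-q})$. The simplicial module associated to $M'$ is the direct sum of $\K C$ and of the constant simplicial module $R^{\,d-q}$. Hence $X^j(G,M)$ is a graded direct summand of $X^j(F_c,M')$.

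Write $q=p^s$. Since $\Ext^c(F,L)\ne0$, the functor $F_c$ surjects onto $L$. So $G$ surjects onto $I^{(s)}$ by lemma \ref{lm-level}(ii). Lemma \ref{lm-nonvanish} now gives $X^j(G,M)_{-qj}\ne0$, as required.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-main}]
Since $F(E(a))=F(E)(da)$, and similarly for modules, it suffices to prove the inequalities when the regularity of $E$ or $M$ is zero.

(1) Let $M=\bigoplus_{t\ge0}H^0(E(t))$. It is locally free on the punctured spectrum, and $\reg M\le0$. By lemma \ref{lm-compare} and proposition \ref{prop-main}(i), if $\Ext^h_R(F(M),R)_{-w}\ne0$ then $w-h\le\delta_h(F)$. For $h\le n-1$ this is at most $\delta_{n-1}(F)$, and we conclude by \eqref{eq-regE}.

(2) The bundle $E$ has regularity zero. Let $M=\bigoplus_{t\ge0}H^0(E_0(t))$, $h=n-1$ and $j=h-c$. The space $\Ext^j_R(M,R)_{-j}$ is dual to $H^{c+1}(E_0(-c-2))$, so it is nonzero. By proposition \ref{prop-main}(ii), lemma \ref{lm-compare} and \eqref{eq-regE}, we have $\reg F(E)\ge\delta_{n-1}(F)$. The bundle $\Omega^{c+1}(c+2)$ satisfies the hypothesis, because $c+1\le n$, the Koszul complex shows that it is $0$-regular, and $H^{c+1}(\Omega^{c+1})=\kk$.

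(3) The inequality follows as in (1), with \eqref{eq-regM} in place of \eqref{eq-regE}. Let $(L,c)$ be an $N$-extremal pair and put $j=N-c$. Let $M$ be the cokernel of the Koszul differential
$$\Lambda^{c+1}(\kk^N)\otimes R(-1)\to\Lambda^c(\kk^N)\otimes R\;.$$
It is locally free on the punctured spectrum. Its minimal resolution is linear and ends with $R(-j)$ in homological degree $j$, so $\Ext^j_R(M,R)_{-j}\ne0$. By proposition \ref{prop-main}(ii), lemma \ref{lm-compare} and \eqref{eq-regM}, equality holds for $M\oplus R^{\,d-q(L)}$.
\end{proof}

\section{How to compute defects}\label{sec-ringel}

Extensions with simple functors are seldom known. We first replace the simple functors in definition \ref{def-defect} by tensor products with a Frobenius twist, on which Ringel duality is easy to evaluate.

\subsection{A second formula}

\begin{definition}
Let $F\in\Pol_d$ and let $q=p^s\le d$. We denote by $\gamma_q(F)$ the least integer $c$ such that $\Ext^c(F,I^{(s)}\otimes T)\ne0$ for some $T\in\Pol_{d-q}$. We put $\gamma_q(F)=\infty$ if there is no such integer.
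\end{definition}

\begin{proposition}\label{prop-gamma}
Let $F\in\Pol_d$ be nonzero, with $d\ge1$. For all $h\ge0$,
$$\delta_h(F)=\max_{q=p^s\le d}\big((q-1)h-q\,\gamma_q(F)\big)\;.$$
If $h\ge1$ and the maximum is attained at $q$, there is an $h$-extremal pair $(L,c)$ with $q(L)=q$ and $c=\gamma_q(F)$.
\end{proposition}

\begin{proof}
Put $D=h+\delta_h(F)$. We first check that $q(h-\gamma_q(F))\le D$ for all $q$. This is clear unless $c=\gamma_q(F)$ is at most $h$. In that case $\Ext^c(F,L)\ne0$ for a composition factor $L$ of some $I^{(s)}\otimes T$. By lemma \ref{lm-level} we have $q(L)\ge q$, so
$$q(h-c)\le q(L)(h-c)\le D\;.$$
If $q(h-c)=D$ and $h\ge1$, then $h-c>0$, so $q(L)=q$ and $(L,c)$ is $h$-extremal.

Conversely, let $(L,c)$ be $h$-extremal and let $q=q(L)=p^s$. Every simple functor $L'$ of level at least $q$ satisfies $q(L')(h-c+1)>D$, so $\Ext^{c-1}(F,L')=0$. By lemma \ref{lm-level} there is an embedding $L\subset I^{(s)}\otimes T$, and all the composition factors of its cokernel have level at least $q$. Hence $\Ext^c(F,L)$ injects into $\Ext^c(F,I^{(s)}\otimes T)$. Thus $\gamma_q(F)\le c$, and $q(h-\gamma_q(F))\ge D$.
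\end{proof}

\begin{lemma}\label{lm-finite}
If $\gamma_q(F)$ is finite, then $\gamma_q(F)\le2q-2$. In that case $\delta_h(F)\ge(q-1)(h-2q)$ for all $h$.
\end{lemma}

\begin{proof}
Let $c=\gamma_q(F)$ and choose $T$ with $\Ext^c(F,I^{(s)}\otimes T)\ne0$. Embed $T$ into an injective $J$. Since $\Ext^{c-1}(F,I^{(s)}\otimes J/T)=0$, we get $\Ext^c(F,I^{(s)}\otimes J)\ne0$. But $I^{(s)}\in\Pol_q$ has an injective coresolution of length at most $2q-2$, and its tensor product with $J$ is an injective coresolution of $I^{(s)}\otimes J$. So $c\le2q-2$. The second assertion follows from proposition \ref{prop-gamma}.
\end{proof}

\subsection{Ringel duality}
We use the following results of Cha{\l}upnik \cite{Cha} and Touz\'e \cite[Sections 3 and 6]{To1}. For each $d$ there is a self-equivalence $\Theta$ of the bounded derived category of $\Pol_d$. Up to a shift it is the derived functor of Dold and Puppe of height one: for $F\in\Pol_d$ we have $H^i(\Theta F)\simeq L_{d-i}F(-;1)$. It has the following properties.
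\begin{enumerate}
\item[(a)] If $T$ is a functor, then $H^i(\Theta T)=0$ for $i<0$.
\item[(b)] $\Theta(F\otimes G)\simeq\Theta F\otimes\Theta G$.
\item[(c)] $\Theta S_\lambda\simeq W_{\lambda'}$, where $\lambda'$ is the conjugate partition. In particular $\Theta S^d\simeq\Lambda^d$ and $\Theta\Lambda^d\simeq\Gamma^d$, and $\Theta(\otimes^d)\simeq\otimes^d$ by (b).
\item[(d)] $\Theta I^{(s)}$ is the functor $I^{(s)}$ placed in cohomological degree $p^s-1$.
\end{enumerate}
The next computation is parallel to the estimates of connectedness in \cite{To2}.

\begin{proposition}\label{prop-values}
Let $q=p^s\le d$. Then
$$\gamma_q(\Gamma^d)=0\;,\qquad\gamma_q(\Lambda^d)=q-1\;,\qquad\gamma_q(S^d)=2q-2\;.$$
If $F\in\Pol_d$ is a tensor product of Schur functors, then $\gamma_q(F)\ge q-1$.
\end{proposition}

\begin{proof}
Let $F$ be a tensor product of Schur functors. By (b) and (c), $\Theta F$ is a functor $F'$ placed in degree zero. By (b) and (d) there are isomorphisms
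\begin{equation}\label{eq-shift}
\Ext^c(F,I^{(s)}\otimes T)\simeq\Ext^{c-q+1}(F',I^{(s)}\otimes\Theta T)\;,
\end{equation}
where the right hand side is computed in the derived category. It has a filtration whose graded pieces are subquotients of the groups $\Ext^{c-q+1-i}(F',I^{(s)}\otimes H^i(\Theta T))$, and only the indices $i\ge0$ occur by (a). Hence
$$\gamma_q(F)\ge\gamma_q(F')+q-1\;.$$
This proves the last assertion, as well as the lower bounds for $\Lambda^d$ and $S^d$.

Now take $T=\otimes^{d-q}$, so that $\Theta T\simeq T$, and put $U=I^{(s)}\otimes T$. Applying \eqref{eq-shift} twice, we get
$$\Ext^{2q-2}(S^d,U)\simeq\Ext^{q-1}(\Lambda^d,U)\simeq\Hom(\Gamma^d,U)\simeq U(\kk)=\kk\;.$$
This gives the upper bounds.
\end{proof}

\section{Applications}\label{sec-applic}

We say that $F$ \emph{satisfies $(*)$ on $\PP^n$} if $(*)$ holds for all vector bundles on $\PP^n$. By theorem \ref{thm-main}, this means that $\delta_{n-1}(F)=0$.

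\subsection{Symmetric, exterior and divided powers}
Propositions \ref{prop-gamma} and \ref{prop-values} and theorem \ref{thm-main}(2) give the table of the introduction, together with extremal bundles.

\begin{corollary}\label{cor-classical}
With $q$ running over the powers of $p$ which do not exceed $d$, we have
\begin{align*}
\delta_h(\Gamma^d)&=\max_q\,(q-1)h\;,\\
\delta_h(\Lambda^d)&=\max_q\,(q-1)(h-q)\;,\\
\delta_h(S^d)&=\max_q\,(q-1)(h-2q)\;.
\end{align*}
Let $h=n-1\ge1$, and let $q$ realize the maximum. Then equality holds in theorem \ref{thm-main}(1) for $E=\Omega^i(i+1)\oplus\OO^{\,d-q}$, where $i=1$, $i=q$ and $i=2q-1$ respectively.
\end{corollary}

For $\Gamma^q(\Omega(2))$ we recover the value $(q-1)(n-1)$ found by Gao and Raicu \cite{GR}. Here is the consequence for modules.

\begin{corollary}
Let $d\ge p$. Consider the graded modules $M$ over $\kk[x_1,\dots,x_N]$ which have a linear resolution and are locally free on the punctured spectrum. Then $S^dM$ has a linear resolution for all such $M$ if and only if $N\le2p$. The same holds for $\Lambda^dM$ if and only if $N\le p$.
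\end{corollary}

\begin{proof}
If $M$ is generated in degree zero, so are $S^dM$ and $\Lambda^dM$. They have linear resolutions if and only if their regularity is at most zero. So the result follows from theorem \ref{thm-main}(3) and corollary \ref{cor-classical}.
\end{proof}

\subsection{Schur functors}
Among the tensor products of Schur functors of a given degree, the exterior power has the largest defect. This leads to a bound which depends on $n$ only.

\begin{theorem}\label{thm-schur}
Let $E_1,\dots,E_k$ be nonzero vector bundles on $\PP^n$, and let $\lambda^1,\dots,\lambda^k$ be partitions of total weight $d\ge1$. Then
$$\reg\Big(\bigotimes_{i=1}^kS_{\lambda^i}(E_i)\Big)-\sum_{i=1}^k|\lambda^i|\reg E_i\;\le\;\delta_{n-1}(\Lambda^d)\;\le\;\frac{(n-2)^2}{4}\;.$$
If $q$ is a power of $p$ and $n=2q$, both inequalities are equalities for $\Lambda^q(\Omega^q(q+1))$.
\end{theorem}

\begin{proof}
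After twisting we may assume that $\reg E_i=0$ for all $i$. Our bundle is a direct summand of $F(E_1\oplus\dots\oplus E_k)$, where $F=\bigotimes_iS_{\lambda^i}$. By propositions \ref{prop-gamma} and \ref{prop-values}, we have $\delta_{n-1}(F)\le\delta_{n-1}(\Lambda^d)$. So the first inequality follows from theorem \ref{thm-main}. The numbers $q-1$ and $n-1-q$ have sum $n-2$, so their product is at most $(n-2)^2/4$, with equality if $n=2q$. We conclude by corollary \ref{cor-classical}.
\end{proof}

Lower bounds can be read off from the hooks of the partition.

\begin{proposition}\label{prop-hook}
If $\lambda$ has a hook of length $q=p^s$, then $\delta_h(S_\lambda)\ge(q-1)(h-2q)$ for all $h$.
\end{proposition}

\begin{proof}
The space $\Ext^c(W_\lambda,S_\mu)$ is $\kk$ if $c=0$ and $\lambda=\mu$, and it is zero otherwise (\cite[II.4.13]{Jan} and \cite[Cor.~3.13]{FS}). Hence the Euler form $\sum_c(-1)^c\dim\Ext^c(F,G)$ is the Hall scalar product of the characters of $F$ and $G$. The characters of $S_\lambda$ and $I^{(s)}$ are the Schur function $s_\lambda$ and the power sum $\pi_q=\sum_ix_i^q$. Let $\mu$ be obtained from $\lambda$ by removing a rim hook of length $q$. By the Murnaghan--Nakayama rule \cite[I.3, Ex.~11]{Mac}, we have $\langle s_\lambda,\pi_qs_\mu\rangle=\pm1$. So $\Ext^*(S_\lambda,I^{(s)}\otimes S_\mu)\ne0$, and lemma \ref{lm-finite} applies.
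\end{proof}

Recall that $\lambda$ is a $p$-core if it has no hook of length $p$.

\begin{corollary}
If $n\le p+1$, all Schur functors satisfy $(*)$ on $\PP^n$. If $n\ge2p+2$, then $S_\lambda$ satisfies $(*)$ on $\PP^n$ if and only if $\lambda$ is a $p$-core. Neither bound on $n$ can be improved.
\end{corollary}

\begin{proof}
The first assertion follows from theorem \ref{thm-schur} and corollary \ref{cor-classical}. If $n\ge2p+2$ and $\lambda$ is not a $p$-core, then $\delta_{n-1}(S_\lambda)>0$ by proposition \ref{prop-hook}. If $\lambda$ is a $p$-core, then $L(\lambda)$ is the only simple functor in the block of $S_\lambda$, because partitions in the same block have the same $p$-core \cite{Don}. A $p$-core is $p$-restricted, so $L(\lambda)$ has level one and all the defects of $S_\lambda$ vanish. Finally, $\Lambda^p$ does not satisfy $(*)$ on $\PP^{p+2}$, whereas $S^p$ satisfies $(*)$ on $\PP^{2p+1}$.
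\end{proof}

\subsection{Functors which preserve regularity}
The next theorem shows that $(*)$ holds in all dimensions only when the characteristic zero argument applies.

\begin{theorem}
Let $F\in\Pol_d$ be nonzero, with $d\ge1$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $F$ is a direct summand of a direct sum of copies of $\otimes^d$.
\item[(ii)] $F$ satisfies $(*)$ on $\PP^n$ for all $n$.
\item[(iii)] $F$ satisfies $(*)$ on $\PP^n$ for some $n\ge2d+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Subadditivity on tensor products shows that (i) implies (ii), and (ii) clearly implies (iii). Assume (iii). If $q$ is a power of $p$ with $1<q\le d$, then $(q-1)(n-1-2q)>0$, so $\gamma_q(F)=\infty$ by lemma \ref{lm-finite}. By proposition \ref{prop-gamma}, it follows that $\delta_h(F)=0$ for all $h$. Taking $h$ large in definition \ref{def-defect}, we see that every simple functor $L$ with $\Ext^*(F,L)\ne0$ has level one.

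By lemma \ref{lm-level}(i), the terms of the minimal projective resolution of $F$ are therefore direct summands of sums of copies of $\otimes^d$. In particular they are injective. Since the resolution is finite, it splits, and (i) follows.
\end{proof}

\section{Vector bundles on other projective schemes}\label{sec-schemes}

So far we have worked on projective space, where the bounds are optimal. The upper bound extends to an arbitrary polarization. For this we use the resolutions by line bundles which Arapura \cite{Ara} applied to Frobenius pullbacks.

\begin{theorem}
Let $Z$ be a projective scheme over $\kk$ of dimension $n\ge1$, with a very ample line bundle $\OO(1)$. Let $r\ge1$ be such that $\OO_Z$ is $r$-regular. Let $F\in\Pol_d$ be nonzero, with $d\ge1$, and let $E$ be an $m$-regular vector bundle on $Z$. Then
$$\reg F(E)\le dm+r\,\delta_{n-1}(F)+(r-1)n+1\;.$$
In particular, $\reg S_\lambda(E)\le|\lambda|\,m+r(n^2/4+1)-n+1$ for every nonempty partition $\lambda$.
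\end{theorem}

\begin{proof}
We may assume that $m=0$. Let $\mathcal G$ be a $0$-regular coherent sheaf. By Mumford's theorem \cite{Mum}, it is globally generated, it is $t$-regular for all $t\ge0$, and the map $H^0(\mathcal G)\otimes H^0(\OO(r-1))\to H^0(\mathcal G(r-1))$ is surjective. The long exact sequence in cohomology then shows that the kernel of $H^0(\mathcal G)\otimes\OO\to\mathcal G$ is $r$-regular. By iteration, $E$ has a resolution $C$, possibly infinite, in which $C_j$ is a finite sum of copies of $\OO(-rj)$.

Since $E$ is locally free, the map $C\to E$ is locally a homotopy equivalence. So for every functor $G$, the chain complex of $G(\K C)$ is a resolution of $G(E)$. Taking tensor products as in lemma \ref{lm-vanish}, we obtain the following. If $G$ is a tensor product of functors of degrees at most $q$, then $G(E)$ has a resolution whose $u$-th term is a sum of line bundles $\OO(-w)$ with $w\le rqu$.

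Let $P_c$ and $q_c$ be as in the proof of proposition \ref{prop-main}, and assume that $H^i(F(E)(t))\ne0$ for some $i\ge1$. Since $Z$ has finite cohomological dimension, $H^{i+c}(P_c(E)(t))\ne0$ for some $c\ge0$. By lemma \ref{lm-level}(i) and the previous paragraph, there are integers $u\ge0$ and $w\le rq_cu$ such that
$$H^{i+c+u}(\OO(t-w))\ne0\;.$$
Put $h=c+u$. Then $h\le n-1$, and $w\le r(h+\delta_h(F))$ by \eqref{eq-qt}. Since $\OO_Z$ is $r$-regular, we have $t-w<r-i-h$. Therefore
$$t+i<r+(r-1)h+r\,\delta_h(F)\le r\,\delta_{n-1}(F)+(r-1)n+1\;.$$
This proves the first assertion. The second one follows, since $\delta_{n-1}(S_\lambda)\le(n-2)^2/4$ by the proof of theorem \ref{thm-schur}.
\end{proof}

\end{document}
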